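\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharpened triangle inequalities]{Inequalities that sharpen the triangle inequality for all unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanner's sharpening of the triangle inequality in $L^p$ is known to persist in the Schatten classes. We determine what happens for an arbitrary unitarily invariant norm. Up to an absolute constant, its moduli of convexity and smoothness are attained on direct sums of real symmetric $2\times2$ matrices. From this we find exactly which bounds on the modulus of convexity always pass from sequences to operators. Every power $\epsilon^q$ with $q>2$ does, with no renorming. The power $\epsilon^2$ does not. It can lose a logarithmic factor, and we find the exact order of the loss for symmetric norms equivalent to that of $\ell^p$, $1<p<2$. An inequality of Carbery's type for any number of positive operators follows.
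\end{abstract}

\maketitle

\section{Introduction and main theorem}

Unit vectors $u,v$ in a normed space $\X$ satisfy $\|u+v\|\le2$. The amount by which this can be improved when $u$ and $v$ are far apart is the modulus of convexity
\[
\delta_\X(\epsilon)=\inf\Big\{1-\tfrac12\|u+v\| \ :\ \|u\|=\|v\|=1,\ \|u-v\|\ge\epsilon\Big\},\qquad 0\le\epsilon\le2 .
\]
The dual quantity is the modulus of smoothness
\[
\rho_\X(t)=\sup\Big\{\tfrac12\|u+v\|+\tfrac12\|u-v\|-1\ :\ \|u\|=1,\ \|v\|\le t\Big\},\qquad t\ge0,
\]
for which the triangle inequality gives only $\rho_\X(t)\le t$. Hanner's inequality \cite{H} determines both moduli of $L^p$.

Another improvement, which takes effect when two functions have little overlap, was suggested by Carbery \cite{C}. Carlen, Frank, Ivanisvili and Lieb \cite{CFIL} proved it for $p\ge2$ in the stronger form
\begin{equation}\label{cfil}
\|f+g\|_p\le(1+t^2)^{1-1/p}\big(\|f\|_p^p+\|g\|_p^p\big)^{1/p},\qquad
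t^2=\frac{2^{2/p}\|fg\|_{p/2}}{(\|f\|_p^p+\|g\|_p^p)^{2/p}}\,;
\end{equation}
see also \cite{IM}. Section 5 explains why this, too, is a smoothness estimate. The proof in \cite{CFIL} passes from functions to numbers, and its authors note the lack of such a reduction for operators. This is an instance of a basic question in the subject: \emph{when do operators inherit a sharpened triangle inequality that holds in the commutative case?}

For the Schatten norms much is known. Tomczak-Jaegermann \cite{T1} showed that their moduli have the same order as those of $L^p$. Ball, Carlen and Lieb \cite{BCL} found the optimal constants, and Hein\"avaara \cite{He} proved Hanner's inequality for all $p$. See also \cite{KM}, and \cite{CIMW} for Carbery's problem. These results are specific to norms given by the trace of a power. Here we treat all unitarily invariant norms.

Let $E$ be the space of finitely supported real sequences with a \emph{symmetric} norm, that is, one invariant under permutations and changes of sign. Let $S_E$ be the space of complex matrices with finitely many non-zero entries, normed by $\|A\|=\|s(A)\|$. Here $s(A)$ is the non-increasing sequence of singular values. By von Neumann's theorem every unitarily invariant norm on such matrices has this form, and the completion of $S_E$ is the unitary ideal associated with $E$. We identify sequences with diagonal matrices.

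The comparison of the unit balls of $E$ and $S_E$ goes back to Arazy \cite{A}. Chilin, Krygin and Sukochev \cite{CKS} proved the qualitative statement that $S_E$ is uniformly convex if $E$ is. The quantitative results that we know of either replace the norm by an equivalent one \cite{GT}, or assume that $E$ is $p$-convex and $q$-concave with constants exactly one \cite{T2,X}. They do not estimate $\delta_{S_E}$ in terms of $\delta_E$.

Let $T_E\subset S_E$ consist of the block diagonal matrices whose blocks are real, symmetric and of size $2\times2$. This is an explicit sequence space: its elements are sequences $(m_i,z_i)\in\R\times\C$, with norm
\[
\big\|\big(m_1+|z_1|,\ m_1-|z_1|,\ m_2+|z_2|,\ m_2-|z_2|,\ \dots\big)\big\| .
\]
Restricting to real $z_i$ gives back $E$.

\begin{theorem}[Main Theorem]\label{main}
Let $C=10^4$. For every symmetric norm, all $t\ge0$ and all $\epsilon\in[0,2]$,
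\begin{equation}\label{two}
\boxed{\ \rho_{T_E}(t)\le\rho_{S_E}(t)\le\rho_{T_E}(Ct),\qquad
\delta_{T_E}\Big(\frac{\epsilon}{2C}\Big)\le\delta_{S_E}(\epsilon)\le\delta_{T_E}(\epsilon).\ }
\end{equation}
In terms of $E$ alone,
\begin{equation}\label{hardy}
\boxed{\ \rho_E(t)\le\rho_{S_E}(t)\le\int_1^\infty\rho_E(Crt)\,\frac{dr}{r^3}\,.\ }
\end{equation}
\end{theorem}

We have not tried to optimize $C$, and for the Schatten norms the results quoted above are more precise. The point is that nothing is assumed about $E$.

The bound \eqref{hardy} is accurate enough to decide which estimates are inherited. Call $\omega:[0,\infty)\to[0,\infty)$ a \emph{rate} if it vanishes exactly at $0$, if $\omega(1)=1$, and if $s\mapsto\omega(\sqrt s)$ is convex. A rate is convex, and
\[
h(\epsilon):=\omega(\epsilon)/\epsilon^2
\]
is non-decreasing. By a theorem of Figiel \cite{F}, the modulus of convexity of any uniformly convex space is equivalent to a rate. We write $\delta\succeq\omega$ if $\delta(\epsilon)\ge\omega(c\epsilon)$ on $[0,2]$ for some $c>0$.

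\begin{theorem}\label{rates}
For a rate $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every symmetric norm, $\delta_E\succeq\omega$ implies $\delta_{S_E}\succeq\omega$.
\item[(ii)] There is $L>1$ such that $h(\epsilon/L)\le\frac12h(\epsilon)$ for all $0<\epsilon\le1$.
\end{enumerate}
In particular, the rate $\epsilon^q$ is always inherited if $q>2$, but not if $q=2$.
\end{theorem}

\begin{theorem}\label{quad}
Let $1<p<2$. Suppose that the norm of $E$ is equivalent to the $\ell^p$ norm and that $\delta_E\succeq\epsilon^2$. Then there is $c>0$ such that, for small $\epsilon$,
\begin{equation}\label{logloss}
\delta_{S_E}(\epsilon)\ge\frac{c\,\epsilon^2}{(\log(1/\epsilon))^{2/p-1}}\,.
\end{equation}
For a suitable $E$ of this kind the reverse inequality holds as well, with a larger $c$.
\end{theorem}

Thus the quadratic convexity of the Schatten classes \cite{T1,BCL} does not follow from that of $\ell^p$ by any general principle. Our counterexamples obey the commutative bound for \emph{complex} sequences too, so the loss is caused by non-commutativity and not by phases. If $\rho_E(t)=O(t^2)$, then \eqref{hardy} gives $\rho_{S_E}(t)=O(t^2\log(1/t))$. By duality and Theorem \ref{quad} with $p$ near $1$, no smaller power of the logarithm works for all $E$.

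The situation resembles the one found by Aleksandrov and Peller \cite{AP} for functions of one real variable: H\"older continuity passes to operators, Lipschitz continuity does not, and the loss is given by an integral like that in \eqref{hardy}. Their argument uses Fourier analysis in that one variable, which is not available for a symmetric norm.

\medskip
The proof is divided as follows.

\medskip
\quad Part A: We separate the change in the singular values from the change in the singular vectors. The first is controlled by $E$. The second appears as the deficit in von Neumann's trace inequality.

\medskip
\quad Part B: This is the main step. We replace a general unitary matrix by rotations in disjoint coordinate planes, selected by a greedy rule. The outcome is Theorem \ref{deficit} below, in which no norm occurs.

\medskip
\quad Part C: We deduce Theorems \ref{main}--\ref{quad} and construct the examples.

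\medskip
For $b,g\ge0$ put
\begin{equation}\label{psi}
\psi(b,g):=\max_{0\le u\le1}\Big(ub-\frac{u^2g}{2}\Big)=\int_0^1(b-ug)_+\,du=\int_1^\infty(rb-g)_+\,\frac{dr}{r^3}\,.
\end{equation}
This function is convex in $b$, vanishes at $b=0$, and is non-increasing in $g$.

\begin{theorem}\label{deficit}
Let $x,y$ be non-negative, non-increasing, finitely supported sequences. Let $X$ be a matrix with $s(X)=x$, and put $b_i=10^3s_i(X-x)$. Then there are a finite set $I\subset\N$ and mutually disjoint pairs of indices $j_i<l_i$, $i\in I$, such that
\begin{equation}\label{defeq}
\D:=\langle x,y\rangle-\re\tr(yX)\ \le\ \sum_{i\in I}(y_{j_i}-y_{l_i})\,\psi(b_i,\,x_{j_i}-x_{l_i}).
\end{equation}
\end{theorem}

\section{Part A. \ Reduction to von Neumann's inequality}

We use the following standard facts; see \cite{B}. Von Neumann's inequality states that $|\tr A^*B|\le\langle s(A),s(B)\rangle$. Mirsky's inequality states that $\|s(A)-s(B)\|\le\|A-B\|$ in every unitarily invariant norm. Deleting the off-diagonal blocks of a block matrix (pinching) does not increase such a norm.

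The function $\rho_\X$ is convex, non-decreasing and zero at $0$, and is therefore superadditive. All spaces are regarded as real vector spaces.

\begin{lemma}\label{redu}
Let $A,B\in S_E$ with $\|A\|=1$ and $\|B\|\le t$. There are non-negative, non-increasing, finitely supported sequences $a,x,y$ and a matrix $X$ with
\begin{equation}\label{close}
s(X)=x,\qquad\|x-a\|\le t,\qquad\|X-x\|\le2t,
\end{equation}
such that, with $\D$ as in \eqref{defeq},
\begin{equation}\label{split}
\tfrac12\|A+B\|+\tfrac12\|A-B\|-1\le2\rho_E(t)+\D .
\end{equation}
Moreover, the function $\Lambda(M):=\|M\|-\re\tr(yM)$ satisfies
\begin{equation}\label{excess}
0\le\Lambda(M)\le2\rho_\X(\|M-a\|)
\end{equation}
whenever $\X$ is a subspace of $S_E$ containing $a$ and $M$.
\end{lemma}

\begin{proof}
After multiplying by unitary matrices we may assume that $A=a:=s(A)$. By the Hahn--Banach theorem and symmetry there is a non-negative, non-increasing, finitely supported $y$ with $\langle a,y\rangle=1$ and $\langle z,y\rangle\le\|z\|$ for all $z\in E$. Von Neumann's inequality gives $\Lambda\ge0$. Hence
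\[
\Lambda(M)\le\Lambda(M)+\Lambda(2a-M)=\|M\|+\|2a-M\|-2,
\]
which proves \eqref{excess}.

The left side of \eqref{split} is the average of $\Lambda(a+B)$ and $\Lambda(a-B)$. Let $X$ be the one of $a\pm B$ at which $\Lambda$ is larger, and let $x=s(X)$. Mirsky's inequality gives \eqref{close}. Finally $\Lambda(X)=\Lambda(x)+\D$, and $\Lambda(x)\le2\rho_E(t)$ by \eqref{excess}.
\end{proof}

\section{Part B. \ Reduction to rotations in disjoint planes}

Let $\eta$ be a real diagonal matrix. Its commutator with a rotation in the $(j,l)$ plane has two equal singular values, which can take any value up to $|\eta_j-\eta_l|$. The next lemma says that disjoint rotations can reproduce, up to constants, the singular values of the commutator of $\eta$ with any unitary matrix, without increasing a prescribed quadratic cost. We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms.

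\begin{lemma}[disjoint rotations]\label{greedy}
Let $\eta\in\R^n$, let $U$ be an $n\times n$ unitary matrix, and let $Z_{jl}=(\eta_j-\eta_l)U_{jl}$. Put $\sigma_i=s_{4i-3}(Z)/41$, and let $m$ be the number of non-zero $\sigma_i$. For any weights $\kappa_{jl}=\kappa_{lj}\ge0$ there are disjoint pairs $\{j_i,l_i\}$, $1\le i\le m$, such that
\[
|\eta_{j_i}-\eta_{l_i}|>\sigma_i\qquad\text{and}\qquad
\sum_{i=1}^m\kappa_{j_il_i}\,\sigma_i^2\le\sum_{j,l}\kappa_{jl}|Z_{jl}|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Truncation.} For $\tau>0$, group the indices $j$ according to the interval $[k\tau,(k+1)\tau)$, $k\in\mathbb Z$, that contains $\eta_j$. Let $Z^\tau$ be obtained from $Z$ by keeping only the blocks that correspond to equal or adjacent intervals. Then $Z^\tau_{jl}=Z_{jl}$ whenever $|\eta_j-\eta_l|\le\tau$.

For any real $c$ we have $Z=(\eta-c)U-U(\eta-c)$. Taking $c$ to be the midpoint of an interval shows that each diagonal block has norm at most $\tau$. Taking $c$ to be the common endpoint of two adjacent intervals shows that each of the other retained blocks has norm at most $2\tau$. Adding the three block diagonals, we obtain
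\begin{equation}\label{band}
\|Z^\tau\|_\infty\le5\tau .
\end{equation}

\emph{Step 2. Choice of the pairs.} Suppose that $i\le m$ and that $i-1$ pairs have been chosen. Let $P_i$ be the coordinate projection onto the unused indices. For any matrix $M$, the rank of $M-P_iMP_i$ is at most $4(i-1)$, so
\begin{equation}\label{rank}
s_{4i-3}(M)\le\|P_iMP_i\|_\infty .
\end{equation}
Call $\{j,l\}$ \emph{available at step $i$} if both indices are unused and $|\eta_j-\eta_l|>\sigma_i$. Such a pair exists. Otherwise $P_iZP_i=P_iZ^{\sigma_i}P_i$, and \eqref{band} and \eqref{rank} would give $41\sigma_i\le5\sigma_i$. Let $\{j_i,l_i\}$ be an available pair of least weight, and call this weight $\kappa_i$.

\emph{Step 3. The cost.} It suffices to prove that, for every $\lambda\ge0$,
\begin{equation}\label{level}
\sum_{i\in J}\sigma_i^2\le\sum_{\kappa_{jl}>\lambda}|Z_{jl}|^2,\qquad\text{where } J=\{i\le m:\kappa_i>\lambda\},
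\end{equation}
and then to integrate over $\lambda$. We may assume that $J$ is not empty.

Let $i_1=\min J$. Given $i_\nu$, let $i_{\nu+1}$ be the first $i\in J$ with $\sigma_i\le\sigma_{i_\nu}/2$, as long as there is one. This produces $i_1<\dots<i_N$. Put $\tau_\nu=\sigma_{i_\nu}$, $Q_\nu=P_{i_\nu}$ and $Q_{N+1}=0$, and define
\[
R=Z-Q_1ZQ_1+\sum_{\nu=1}^N\big(Q_\nu Z^{\tau_\nu}Q_\nu-Q_{\nu+1}Z^{\tau_\nu}Q_{\nu+1}\big).
\]
The projections $Q_\nu$ decrease, so $Z-Q_1ZQ_1$ and the $N$ summands occupy disjoint sets of entries. Thus each $R_{jl}$ is either $Z_{jl}$ or $0$. If $R_{jl}\ne Z_{jl}$, then $\{j,l\}$ was available at some step $i_\nu$, and hence $\kappa_{jl}\ge\kappa_{i_\nu}>\lambda$. Therefore $\|Z-R\|_2^2$ is at most the right side of \eqref{level}.

Now let $i\in J$, and let $\nu$ be maximal with $i_\nu\le i$. Then $P_i\le Q_\nu$ and $\tau_\nu<2\sigma_i$. The matrix $Q_\nu RQ_\nu$ is the sum of the summands with index at least $\nu$. By \eqref{rank} and \eqref{band},
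\[
s_{4i-3}(R)\le\|Q_\nu RQ_\nu\|_\infty\le10\sum_{\mu\ge\nu}\tau_\mu\le20\tau_\nu\le40\sigma_i .
\]
Consequently $s_{4i-3}(Z)-s_{4i-3}(R)\ge\sigma_i$ for all $i\in J$. Mirsky's inequality for the Hilbert--Schmidt norm gives $\sum_{i\in J}\sigma_i^2\le\|Z-R\|_2^2$, and \eqref{level} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deficit}]
Choose $d$ so that $x$, $y$ and $X$ are $d\times d$ matrices. For a $d\times d$ matrix $M$ put
\[
\widehat M=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}0&M\\M^*&0\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
This matrix is Hermitian with eigenvalues $\pm s_j(M)$. The matrices $\xi:=\widehat x=x\oplus(-x)$ and $\eta:=\widehat y=y\oplus(-y)$ are diagonal and similarly ordered, and $\widehat X=U\xi U^*$ for a unitary $U$. Define
\[
\Gamma:=\sum_{j,l}|U_{jl}|^2(\xi_j-\xi_l)(\eta_j-\eta_l)
=\big(\tr\xi\eta-\tr\eta U\xi U^*\big)+\big(\tr\xi\eta-\tr\xi U\eta U^*\big).
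\]
The first bracket equals $2\D$. The second is non-negative by the rearrangement inequality, because $(|U_{jl}|^2)$ is doubly stochastic. Hence $\D\le\Gamma/2$.

Apply Lemma \ref{greedy} with $\kappa_{jl}=(\xi_j-\xi_l)/(\eta_j-\eta_l)$, understood as $0$ when $\eta_j=\eta_l$. For the $i$th pair $\{j,l\}$ write $w_i'=|\eta_j-\eta_l|$, $g_i'=|\xi_j-\xi_l|$ and $u_i=\sigma_i/w_i'\in(0,1)$. The lemma says that
\begin{equation}\label{low}
\sum_iu_i^2w_i'g_i'\le\Gamma .
\end{equation}
On the other hand $\Gamma=\tr Z^*V$, where $V=\xi U-U\xi=(\widehat x-\widehat X)U$. The singular values of $V$ are the numbers $\beta_i:=s_i(X-x)$, each taken twice, so $s_{4i-3}(V)\le\beta_i$. Using von Neumann's inequality and grouping the terms in fours, we get
\begin{equation}\label{up}
\Gamma\le4\sum_is_{4i-3}(Z)\,s_{4i-3}(V)\le164\sum_iu_iw_i'\beta_i .
\end{equation}
Subtracting half of \eqref{low} from \eqref{up} yields
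\begin{equation}\label{signed}
\D\le\frac\Gamma2\le\sum_iw_i'\Big(164\,u_i\beta_i-\frac{u_i^2g_i'}2\Big)\le\sum_iw_i'\,\psi(164\beta_i,g_i').
\end{equation}

It remains to return to the original indices. Label the $2d$ indices by $\pm1,\dots,\pm d$, so that $\xi_{\pm j}=\pm x_j$ and $\eta_{\pm j}=\pm y_j$. Let $j\le l$ be the absolute values of the two labels in the $i$th pair.
\begin{itemize}
\item If the labels have the same sign, put $(j_i,l_i)=(j,l)$. Here $w_i'=y_j-y_l$ and $g_i'=x_j-x_l$.
\item If they have opposite signs, put $(j_i,l_i)=(j,d+i)$. Here $w_i'=y_j+y_l\le2y_j$ and $g_i'=x_j+x_l\ge x_j$, while $x_{d+i}=y_{d+i}=0$.
\end{itemize}
In both cases the $i$th term on the right of \eqref{signed} is at most
\[
2(y_{j_i}-y_{l_i})\,\psi(164\beta_i,\,x_{j_i}-x_{l_i}).
\]
An index lies in at most two of the new pairs, so each pair meets at most two others. The pairs can therefore be divided into three classes, each consisting of disjoint pairs. Let $I$ be the class with the largest contribution. Since $6\psi(164\beta_i,\cdot)\le\psi(10^3\beta_i,\cdot)$ by convexity, \eqref{defeq} follows.
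\end{proof}

\section{Part C. \ Proofs of Theorems \ref{main}--\ref{quad}}

We shall pass between the two moduli by duality. Let $E'$ be the space of finitely supported sequences with the norm dual to that of $E$. If $\X$ is $E$, $T_E$ or $S_E$, let $\X'$ be $E'$, $T_{E'}$ or $S_{E'}$, respectively. Then
\begin{equation}\label{dual}
\rho_{\X'}(t)=\sup_{0\le\epsilon\le2}\Big(\frac{t\epsilon}2-\delta_\X(\epsilon)\Big).
\end{equation}
Indeed, the parts of $\X$ and $\X'$ supported in the first $2d$ coordinates are dual to each other, since the orthogonal projection onto them is contractive in every unitarily invariant norm. For these parts \eqref{dual} is Lindenstrauss's formula, and one takes the supremum over $d$. We also use that $\delta_\X(\epsilon)/\epsilon$ is non-decreasing. Both facts are in \cite[Section 1.e]{LT}.

\subsection{Proof of the Main Theorem}

The lower bounds for $\rho_{S_E}$ and the upper bound for $\delta_{S_E}$ hold because $E\subset T_E\subset S_E$.

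Let $\|A\|=1$ and $\|B\|\le t$. Apply Lemma \ref{redu} and then Theorem \ref{deficit}. With $w_i=y_{j_i}-y_{l_i}$ and $g_i=x_{j_i}-x_{l_i}$ we have
\begin{equation}\label{start}
\D\le\sum_{i\in I}w_i\,\psi(b_i,g_i),\qquad\|b\|\le2000\,t .
\end{equation}
We estimate this sum in two ways.

\smallskip
\emph{By $2\times2$ matrices.} Let $M$ be the diagonal matrix $x$ with the entry $b_i$ inserted at the positions $(j_i,l_i)$ and $(l_i,j_i)$, $i\in I$. Up to a permutation of the basis, $a$ and $M$ lie in $T_E$. Also $\|M-a\|\le t+2\|b\|\le4001t$. The $i$th block has eigenvalues $x_{j_i}+\theta_i$ and $x_{l_i}-\theta_i$, where
\begin{equation}\label{shift}
\theta_i=\sqrt{b_i^2+g_i^2/4}-g_i/2\ \ge\ \psi(b_i,g_i).
\end{equation}
The inequality holds because $\sqrt{b^2+g^2/4}\ge ub+\sqrt{1-u^2}\,g/2\ge ub+(1-u^2)g/2$ for $u\in[0,1]$. Pairing the eigenvalues of $M$ with $y$ gives $\|M\|\ge\langle x,y\rangle+\sum w_i\theta_i$. Since $\tr yM=\langle x,y\rangle$, we conclude from \eqref{excess} that
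\[
\D\le\Lambda(M)\le2\rho_{T_E}(4001t).
\]
By \eqref{split} and superadditivity, $\rho_{S_E}(t)\le\rho_{T_E}(8004t)$. This proves the first part of \eqref{two}.

\smallskip
\emph{By sequences.} Let $r\ge1$ and $K\subset I$. Let $z$ be obtained from $x$ by adding $rb_i$ to the entry $x_{l_i}$ for each $i\in K$. Interchange the entries $z_{j_i}$ and $z_{l_i}$ for those $i\in K$ with $rb_i>g_i$. This preserves the norm and raises the pairing with $y$ by $\sum_{K}w_i(rb_i-g_i)_+$. Since $\Lambda$ is non-negative at the rearranged sequence,
\begin{equation}\label{swap}
\sum_{i\in K}w_i(rb_i-g_i)_+\le\Lambda(z)\le2\rho_E\big(t+r\|b1_K\|\big).
\end{equation}
Take $K=I$ and integrate against $r^{-3}dr$. By \eqref{psi} and \eqref{start},
\[
\D\le2\int_1^\infty\rho_E(2001rt)\,\frac{dr}{r^3}.
\]
Moreover $\rho_E(t)\le\int_1^\infty\rho_E(rt)r^{-3}dr$, because $\rho_E(rt)\ge r\rho_E(t)$. Now \eqref{split} and superadditivity give \eqref{hardy}.

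\smallskip
\emph{The modulus of convexity.} Let $\epsilon>0$, write $\delta=\delta_{T_E}$ and $\epsilon_0=\epsilon/(2C)$, and define $t$ by $Ct/2=\delta(\epsilon_0)/\epsilon_0$. By \eqref{dual} and the monotonicity of $\delta(u)/u$,
\[
\rho_{T_{E'}}(Ct)=\sup_{0\le u\le2}\Big(u\,\frac{\delta(\epsilon_0)}{\epsilon_0}-\delta(u)\Big)\le\delta(\epsilon_0).
\]
Applying the first part of \eqref{two} to $E'$, we obtain
\[
\delta_{S_E}(\epsilon)\ge\frac{t\epsilon}2-\rho_{S_{E'}}(t)\ge2\delta(\epsilon_0)-\delta(\epsilon_0)=\delta(\epsilon_0).
\]
This completes the proof of Theorem \ref{main}.\qed

\subsection{The lower bounds in Theorems \ref{rates} and \ref{quad}}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Suppose that $\delta_E(\epsilon)\ge\omega(c\epsilon)$, where we may take $c\le1/2$. Put $\varphi(t)=\max_{0\le u\le1}(tu-\omega(u))$. By \eqref{dual}, $\rho_{E'}(t)\le\varphi(t/(2c))$.

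Condition (ii) says that $\omega(u/L)\le\omega(u)/(2L^2)$ for $u\le1$. Testing the maximum at $u/L$ gives $\varphi(t)\ge\varphi(2Lt)/(2L^2)$. With $R=2L$ this reads $\varphi(Rt)\le\frac12R^2\varphi(t)$. Splitting the integral at the powers of $R$, we find
\[
\int_1^\infty\varphi(rt)\frac{dr}{r^3}\le\sum_{k\ge0}\frac{R^{-2k}}2\Big(\frac{R^2}2\Big)^{k+1}\varphi(t)=\frac{R^2}2\varphi(t)\le\varphi(R^2t).
\]
Hence \eqref{hardy} gives $\rho_{S_{E'}}(t)\le\varphi(C't)$ for some $C'\ge1$. Since $\omega$ is convex and continuous, \eqref{dual} yields
\[
\delta_{S_E}(\epsilon)\ge\sup_{t\ge0}\Big(\frac{t\epsilon}2-\varphi(C't)\Big)=\omega\Big(\frac{\epsilon}{2C'}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{logloss}]
We work in $E'$. Its norm is equivalent to that of $\ell^{p'}$, $p'=p/(p-1)$, and $\rho_{E'}(t)\lesssim t^2$ by \eqref{dual}. Here and below the implicit constants depend on $E$.

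Let $t\le1/2$ and start again from \eqref{start}. Discard the indices with $b_i=0$ and divide the rest into
\[
K_0=\{i:g_i<2b_i\},\qquad K_k=\{i:2^kb_i\le g_i<2^{k+1}b_i\},\quad k\ge1 .
\]
On $K_k$ we have $\psi(b_i,g_i)\le2^{-k}b_i\le4^{-k}(2^{k+2}b_i-g_i)_+$. Put $t_k=\|b1_{K_k}\|$, so that $\sum_kt_k^{p'}\lesssim t^{p'}$. By \eqref{swap},
\[
\D\le2\sum_{k\ge0}4^{-k}\rho_{E'}(t+2^{k+2}t_k).
\]
Let $n=\lceil\log_2(1/t)\rceil$. For $k>n$ we use $\rho_{E'}(u)\le u$, and these terms add up to $O(t^2)$. For $k\le n$ we use the quadratic bound and H\"older's inequality. These terms contribute
\[
\lesssim t^2+\sum_{k\le n}t_k^2\lesssim n^{1-2/p'}t^2 .
\]
With $\alpha=1-2/p'=2/p-1$, \eqref{split} gives $\rho_{S_{E'}}(t)\lesssim t^2(\log(1/t))^\alpha$. To obtain \eqref{logloss}, take $t=c\epsilon(\log(1/\epsilon))^{-\alpha}$ with small $c$ in the inequality $\delta_{S_E}(\epsilon)\ge t\epsilon/2-\rho_{S_{E'}}(t)$.
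\end{proof}

\subsection{Sharpness}\label{sharp}

Fix a rate $\omega$ and $1<p<2$. The examples rest on a property of geometric sequences. The displacement caused by a permutation is dominated by the largest entry that moves, whereas small rotations can act equally on many scales at once.

Put
\[
y_j=4^{-j},\qquad\mu_j=y_jh(y_j),\qquad a_j=\mu_j+2^{-\lceil j/2\rceil},\qquad j\ge1 .
\]
Then $\mu_{j+1}\le\mu_j/4$, the sequence $a$ is decreasing and summable, and $\sum_jy_j/a_j\le1$. Let $\Pi$ be the group acting on complex $\ell^p$ by permuting the coordinates and multiplying them by numbers of modulus one.

\begin{lemma}\label{orbit}
If $v\in\Pi y$, then $\omega(\|v-y\|_p/8)\le\re\langle a,y-v\rangle$.
\end{lemma}

\begin{proof}
Write $v_j=\zeta_j|v_j|$. Then $\re\langle a,y-v\rangle=P+Q$ and $\|v-y\|_p\le\|v-y\|_1\le\gamma_1+\gamma_2$, where
\begin{align*}
P&=\sum_ja_j(y_j-|v_j|),&Q&=\frac12\sum_ja_j|v_j|\,|1-\zeta_j|^2,\\
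\gamma_1&=\sum_j\big|y_j-|v_j|\big|,&\gamma_2&=\sum_j\min(y_j,|v_j|)\,|1-\zeta_j| .
\end{align*}
If $|v|=y$, then $P=\gamma_1=0$. Otherwise let $k$ be the first index with $|v_k|\ne y_k$. Then $|v_k|\le y_k/4$ and $\gamma_1\le\frac83y_k$. All partial sums of $y-|v|$ are non-negative, so summation by parts gives
\[
P\ge(a_k-a_{k+1})(y_k-|v_k|)\ge\tfrac9{16}\,\omega(y_k)\ge\omega\big(\tfrac23y_k\big)\ge\omega(\gamma_1/4).
\]
Next, $\gamma_2\le2/3$, and the Cauchy--Schwarz inequality gives $\gamma_2^2\le2Q\sum_jy_j/a_j\le2Q$. Since $\omega(u)\le u^2$ for $u\le1$, we get $\omega(\gamma_2/4)\le Q$. The lemma follows from the convexity of $\omega$.
\end{proof}

We define the norm as an envelope, a device familiar from the extension theory of convex functions \cite{ALM}. For $v\in\ell^p$ let
\[
\Phi(v)=\sup_{\pi\in\Pi}\Big[\re\langle a,\pi v-y\rangle+\omega\big(\|\pi v-y\|_p/8\big)\Big].
\]
This function is convex and $\Pi$-invariant. It is bounded on bounded sets, hence Lipschitz on them, and it tends to $\infty$ with $\|v\|_p$. Also $\Phi(0)\le-\frac18+24^{-2}<0$. Thus $\{\Phi\le0\}$ is the unit ball of a $\Pi$-invariant norm equivalent to $\|\cdot\|_p$, and its unit sphere is $\{\Phi=0\}$. Let $E$ carry this norm.

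By Lemma \ref{orbit}, $\Phi(y)=0$. On the unit ball $\re\langle a,v\rangle\le\langle a,y\rangle$. Together with pinching, this shows that
\begin{equation}\label{support}
\|y\|=1,\qquad\|M\|\ge\frac{\re\tr(aM)}{\langle a,y\rangle}\quad\text{for all } M .
\end{equation}

\begin{lemma}\label{example}
We have $\delta_E\succeq\omega$, also for complex sequences. There are constants $c_1,C_1>0$ such that, for all integers $1\le m\le n$ and all $0<\tau\le16^{-n}$,
\begin{equation}\label{flat}
\delta_{S_E}\big(c_1m^{1/p}\tau\big)\le C_1\,m\,\tau^2\,h(16^{m-n}).
\end{equation}
\end{lemma}

\begin{proof}
The inequality of \cite{BCL} implies that
\[
\Big\|\frac{v+v'}2\Big\|_p^2+(p-1)\Big\|\frac{v-v'}2\Big\|_p^2\le\frac{\|v\|_p^2+\|v'\|_p^2}2 .
\]
Use this for $\pi v-y$ and $\pi v'-y$, and apply the increasing, convex and superadditive function $s\mapsto\omega(\sqrt s/8)$. With $c_0=\sqrt{p-1}/16$ we obtain
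\[
\Phi\Big(\frac{v+v'}2\Big)+\omega\big(c_0\|v-v'\|_p\big)\le\frac{\Phi(v)+\Phi(v')}2 .
\]
If $v$ and $v'$ are unit vectors, the right side vanishes. Their midpoint lies at distance $1-\frac12\|v+v'\|$ from the unit sphere. Since $\Phi$ is Lipschitz on the unit ball,
\[
\omega(c_0\|v-v'\|_p)\lesssim1-\tfrac12\|v+v'\|.
\]
By convexity the implicit constant can be absorbed into the argument of $\omega$. This proves the first claim.

Let $d_k=y_{2k-1}-y_{2k}=\frac34y_{2k-1}=3\cdot16^{-k}$. For each $k$ with $n-m<k\le n$, conjugate the matrix $y$ by a rotation in the plane $(2k-1,2k)$ through an angle whose sine is $\tau/d_k$. Call the result $Y$. Then $\|Y\|=1$, and $Y-y$ has $2m$ non-zero singular values, all equal to $\tau$. So $\|Y-y\|>c_1m^{1/p}\tau$ for a suitable $c_1$. On the other hand,
\[
\tr a(y-Y)=\tau^2\sum_k\frac{\mu_{2k-1}-\mu_{2k}}{d_k}\le\frac43\tau^2\sum_kh(y_{2k-1})\le\frac43\,m\tau^2h(16^{m-n}).
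\]
By \eqref{support}, $1-\frac12\|Y+y\|\le\tr a(y-Y)/(2\langle a,y\rangle)$. Approximating $y$ and $Y$ by normalized finite truncations gives \eqref{flat}.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
If (i) holds, the space just constructed satisfies $\delta_{S_E}(\epsilon)\ge\omega(c\epsilon)$ for some $c>0$. Take $\tau=16^{-n}$ in \eqref{flat}. As soon as $cc_1m^{1/p}\ge1$, the monotonicity of $h$ gives
\[
(cc_1)^2m^{2/p}\,h(16^{-n})\le C_1m\,h(16^{m-n})\qquad\text{for all } n\ge m .
\]
Since $2/p>1$, we can fix $m$ so large that $h(16^{-k-m})\le\frac12h(16^{-k})$ for all $k\ge0$. By monotonicity, (ii) holds with $L=16^{m+1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{quad}]
Take $\omega(\epsilon)=\epsilon^2$, so that $h=1$. For small $\epsilon$ let $m=n=\lfloor\log_{16}(1/\epsilon)\rfloor$ and $\tau=\epsilon/(c_1n^{1/p})$. Then $\tau\le16^{-n}$, and \eqref{flat} reads $\delta_{S_E}(\epsilon)\le C_1c_1^{-2}\epsilon^2n^{1-2/p}$.
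\end{proof}

\section{Almost orthogonal sums of positive operators}

We return to Carbery's problem. Let $A_1,\dots,A_N$ be positive semidefinite and not all zero. Let $G_0=A_1\oplus\dots\oplus A_N$, and let $G_1$ be the block matrix with entries $A_j^{1/2}A_k^{1/2}$ for $j\ne k$ and zero diagonal blocks. We measure the overlap by
\[
t=\|G_1\|/\|G_0\| .
\]
It vanishes exactly when the $A_j$ have orthogonal ranges. For two non-negative sequences in $\ell^p$ it is the parameter $t$ of \eqref{cfil}.

\begin{corollary}\label{carbery}
For every symmetric norm and every $N$,
\[
\Big\|\sum_{j=1}^NA_j\Big\|\le\Big(1+2\int_1^\infty\rho_E(Crt)\,\frac{dr}{r^3}\Big)\,\|A_1\oplus\dots\oplus A_N\| .
\]
\end{corollary}

\begin{proof}
We use the standard passage to the Gram matrix. If $R=(A_1^{1/2},\dots,A_N^{1/2})$, then $RR^*=\sum_jA_j$ and $R^*R=G_0+G_1$, so these two matrices have the same norm. By pinching, $\|G_0-G_1\|\ge\|G_0\|$. Hence $\|G_0+G_1\|\le(1+2\rho_{S_E}(t))\|G_0\|$, and \eqref{hardy} applies.
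\end{proof}

If $\rho_E(t)=O(t^q)$ with $1<q<2$, the factor in Corollary \ref{carbery} is $1+O(t^q)$, uniformly in $N$. If $\rho_E(t)=O(t^2)$, it is $1+O(t^2\log(1/t))$ as $t\to0$.

\begin{remark}
In contrast with \eqref{cfil}, a logarithmic factor is needed here, even for $N=2$. Take the dual norm of the example in Section \ref{sharp} with $\omega(\epsilon)=\epsilon^2$. It satisfies $\rho_{E'}(t)=O(t^2)$, and we have $\|a\|=\langle a,y\rangle$ and $a_{2k-1}-a_{2k}=d_k$.

Let $G$ be the diagonal matrix $a$ with the entry $\tau=16^{-n}$ inserted at $(2k-1,2k)$ and $(2k,2k-1)$ for $k\le n$. Then $G\ge0$. Put $A_j=G^{1/2}P_jG^{1/2}$, where $P_1$ and $P_2$ project onto the odd and the even coordinates. Then $A_1+A_2=G$. By polar decomposition, $G_0$ and $G_1$ have the same singular values as $a$ and $G-a$, so $t$ is of order $n^{1/p'}\tau$. Pairing the eigenvalues of $G$ with $y$ and using \eqref{shift}, we find
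\[
\|A_1+A_2\|-\|A_1\oplus A_2\|\ge\sum_{k\le n}d_k\,\psi(\tau,d_k)=\frac{n\tau^2}2\gtrsim t^2\big(\log(1/t)\big)^{2/p-1}.
\]
\end{remark}

\end{document}
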